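# Coherence for categorified operads by induction on the last composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof, about a page long, of coherence for categorified non-symmetric operads. By induction, a term is determined up to a canonical isomorphism by the composition it performs last. After this identification, the three pentagon axioms and the two hexagon axioms all become the identity $\gamma_{gf}\gamma_{fe}=\gamma_{ge}$, so every composite telescopes. The same reduction proves coherence for symmetric monoidal categories, in both Mac Lane's and Kapranov's presentations.

## 1. Previous results and what is new

Coherence for categorified non-symmetric operads, also called weak Cat-operads, says that all formal diagrams of sequential and parallel associators commute. I know of three approaches.

- Došen and Petrić [DP15] proved the theorem first, also allowing units. They strictify the sequential associators, and then use a normal form argument that generalizes the standard presentation of the symmetric groups.
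- Curien and Laplante-Anfossi [CL23] gave a shorter proof. They use the realization of the operahedra as convex polytopes [La22] and match the faces of dimension at most two with terms, moves and relations. They then apply either van Kampen's theorem or a Morse-type argument on directed paths.
- The same authors [CL24] obtain the theorem from a terminating and confluent term rewriting system, whose critical pairs they classify.

For monoidal categories there are short proofs by strictification [JS93] and by normalization [BD96]. For symmetric monoidal categories, Mac Lane [ML63] combines the monoidal case with the Coxeter presentation of the symmetric groups. The recent formalization [Ca26] also uses that presentation, while [Ac16] uses rewriting. Following Kapranov [Ka93], the proof in [CL23] uses permuto-associahedra and a comparison of two presentations.

**What is new.** The theorems below are known; the contribution is their proof. Theorem 1 is the main coherence theorem of [CL23, §2.2]. Theorems 2 and 3 are the two symmetric coherence theorems of [CL23, §2.3]. As in that paper, all structures are non-unital. Each proof is one induction on size and relies on no external result. In particular, we need no polytopes, topology, termination argument, critical pair analysis, strictification or presentation of the symmetric groups. We do not assume coherence for monoidal categories, which is the arity-one case of Theorem 1.

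**Sources of the ideas.** Splitting a product at its last multiplication is the textbook proof of the generalized associative law. Treating the moves inside a factor by induction is also part of Mac Lane's argument. The indexing of the five axioms by trees is taken from [CL23]. Geometrically, our reduction undoes the truncations that produce an operahedron from a simplex [CD06, DP11]. A related reduction, to partition complexes, appears for $\infty$-operads in [Ba22]. To my knowledge, the direct argument given here has not appeared before.

## 2. The statement

A *categorified non-symmetric operad* consists of categories $\mathcal P(n)$, bifunctors
$$\circ_i:\mathcal P(m)\times\mathcal P(n)\to\mathcal P(m+n-1)\qquad(1\le i\le m),$$
and natural isomorphisms
$$\beta:(a\circ_i b)\circ_{i+j-1}c\to a\circ_i(b\circ_j c),$$
$$\theta:(a\circ_i b)\circ_{j+k-1}c\to(a\circ_j c)\circ_i b\qquad(i<j,\ b\in\mathcal P(k)).$$
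These satisfy five axioms, one for each planar rooted tree with four vertices.

To list them, write $ab$ for $a\circ_i b$, the index being determined by the tree. The notation $a[b,c]$ means that $b$ and $c$ are grafted onto $a$, with $b$ on the left. In each axiom the two rows have the same composite. A double arrow marks an instance of $\beta$ or $\theta$ applied to the whole expression.

**(A1)** For the tree $a[b[c[d]]]$:
$$\begin{aligned}
&((ab)c)d\xrightarrow{\beta\circ1}(a(bc))d\overset{\beta}{\Longrightarrow}a((bc)d)\xrightarrow{1\circ\beta}a(b(cd)),\\
&((ab)c)d\overset{\beta}{\Longrightarrow}(ab)(cd)\overset{\beta}{\Longrightarrow}a(b(cd)).
\end{aligned}$$

**(A2)** For the tree $a[b[c],d]$:
$$\begin{aligned}
&((ab)c)d\xrightarrow{\beta\circ1}(a(bc))d\overset{\theta}{\Longrightarrow}(ad)(bc),\\
&((ab)c)d\overset{\theta}{\Longrightarrow}((ab)d)c\xrightarrow{\theta\circ1}((ad)b)c\overset{\beta}{\Longrightarrow}(ad)(bc).
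\end{aligned}$$

**(A3)** For the tree $a[b,c[d]]$:
$$\begin{aligned}
&((ab)c)d\xrightarrow{\theta\circ1}((ac)b)d\overset{\theta}{\Longrightarrow}((ac)d)b\xrightarrow{\beta\circ1}(a(cd))b,\\
&((ab)c)d\overset{\beta}{\Longrightarrow}(ab)(cd)\overset{\theta}{\Longrightarrow}(a(cd))b.
\end{aligned}$$

**(A4)** For the tree $a[b[c,d]]$:
$$\begin{aligned}
&((ab)c)d\xrightarrow{\beta\circ1}(a(bc))d\overset{\beta}{\Longrightarrow}a((bc)d)\xrightarrow{1\circ\theta}a((bd)c),\\
&((ab)c)d\overset{\theta}{\Longrightarrow}((ab)d)c\xrightarrow{\beta\circ1}(a(bd))c\overset{\beta}{\Longrightarrow}a((bd)c).
\end{aligned}$$

**(A5)** For the tree $a[b,c,d]$:
$$\begin{aligned}
&((ab)c)d\xrightarrow{\theta\circ1}((ac)b)d\overset{\theta}{\Longrightarrow}((ac)d)b\xrightarrow{\theta\circ1}((ad)c)b,\\
&((ab)c)d\overset{\theta}{\Longrightarrow}((ab)d)c\xrightarrow{\theta\circ1}((ad)b)c\overset{\theta}{\Longrightarrow}((ad)c)b.
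\end{aligned}$$

These are the three pentagons and two hexagons of [CL23, §2.1], in the same order.

Let $S=(S_n)$ be a family of sets of generators, graded by arity. *Terms* are the formal expressions built from generators by the operations $\circ_i$. *Moves* between terms are defined inductively:

- an *outer move* is a formal instance of $\beta^{\pm1}$ or $\theta^{\pm1}$ at three terms;
- an *inner move* is $\varphi\circ_i1$ or $1\circ_i\varphi$, where $\varphi$ is any move.

Let $\mathcal F$ be the groupoid whose objects are terms and whose arrows are paths of moves, modulo the inverse laws, bifunctoriality, naturality and (A1)–(A5), imposed in every context. This is the free categorified operad on $S$. We compose arrows from right to left.

**Theorem 1.** *Any two parallel arrows of $\mathcal F$ are equal. Consequently, for every categorified non-symmetric operad $\mathcal P$ and all maps $S_n\to\operatorname{Ob}\mathcal P(n)$, any two parallel paths of moves have the same value in $\mathcal P$.*

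The second sentence follows from the first, because the defining relations of $\mathcal F$ hold in $\mathcal P$.

## 3. Proof of Theorem 1

### Trees and cuts

Draw a generator of arity $n$ as a labelled vertex with $n$ ordered inputs, and read $\circ_i$ as grafting. Every term is then a term *on* a planar rooted tree, and moves do not change this tree. By *edge* we mean an edge joining two vertices. Planar rooted trees have no nontrivial automorphisms, so edges are unambiguous even when labels repeat.

Cutting $k$ edges divides a tree into $k+1$ smaller trees, its *pieces*. A term $t'\circ_i t''$ on a tree $T$ amounts to an edge $e$ of $T$, together with terms $t'$ and $t''$ on the pieces below and above $e$. We call $e$ the *cut* of the term. By recursion, every tree carries a term, and every edge is the cut of some term.

We prove the following claim by induction on the number of vertices of $T$.

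> Between any two terms on $T$ there is exactly one arrow of $\mathcal F$.

If $T$ has one vertex, there is one term and there are no moves. Suppose that $T$ has at least two vertices.

### Step 1. One cut: the induction hypothesis

Call an arrow *inner* if it has the form $p\circ_i q$ for arrows $p,q$. Inner arrows preserve the cut and include the identities and the inner moves. By bifunctoriality they are closed under composition and inverses. By the induction hypothesis for the two pieces, there is exactly one inner arrow between any two terms with the same cut.

For each edge $e$, choose a term $x_e$ with cut $e$. For each term $t$ with cut $e$, let $n_t:t\to x_e$ be the inner arrow. For any arrow $\varphi:t\to u$, put
$$\overline\varphi=n_u\,\varphi\,n_t^{-1}.$$
The assignment $\varphi\mapsto\overline\varphi$ preserves composition. It sends inner arrows to identities, because the only inner arrow $x_e\to x_e$ is the identity.

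### Step 2. Two cuts: naturality

Let $e\ne f$ be edges, and choose terms $a,b,c$ on the three pieces they determine. The pieces form either a chain $a[b[c]]$ or a fork $a[b,c]$. There are two ways to assemble $a,b,c$ into a term on $T$, one with cut $e$ and one with cut $f$. An outer move $\varphi$ leads from the first to the second: it is $\beta^{\pm1}$ for a chain and $\theta^{\pm1}$ for a fork.

Any other outer move $\varphi'$ from cut $e$ to cut $f$ is a component of the same natural transformation, at terms $a',b',c'$ on the same pieces. By induction there are arrows $a\to a'$, $b\to b'$ and $c\to c'$. Naturality gives $\varphi'p=q\varphi$ with $p$ and $q$ inner, so $\overline{\varphi'}=\overline\varphi$.

Thus all outer moves from cut $e$ to cut $f$ have the same image, which we denote by
$$\gamma_{fe}:x_e\to x_f .$$
Put $\gamma_{ee}=1$. The inverse of an outer move is an outer move, so $\gamma_{ef}=\gamma_{fe}^{-1}$.

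### Step 3. Three cuts: the axioms

We show that, for all edges $e,f,g$,
$$\gamma_{gf}\,\gamma_{fe}=\gamma_{ge}.\tag{1}$$
This is immediate if two of the edges coincide. Otherwise they cut $T$ into four pieces, arranged as in one of (A1)–(A5). Choose terms $a,b,c,d$ on these pieces, named as in that axiom. Since reversing the indices inverts $\gamma$, the validity of (1) does not depend on the order of $e,f,g$. We may therefore take them to be the edges just below $d,c,b$, respectively.

The cut of each term displayed in the axiom is the edge below the first letter of its right-hand factor. In all five axioms:

- the first row has one outer move, from cut $e$ to cut $g$;
- the second row has two outer moves, from $e$ to $f$ and then from $f$ to $g$.

All the other moves are inner. Applying $\varphi\mapsto\overline\varphi$ to the axiom therefore gives (1).

### Conclusion

Let $\varphi:t\to u$ be a path of moves whose successive terms have cuts $e_0,\dots,e_r$. Steps 1–3 give
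$$\overline\varphi=\gamma_{e_re_{r-1}}\cdots\gamma_{e_1e_0}=\gamma_{e_re_0},
\qquad\text{so}\qquad
\varphi=n_u^{-1}\,\gamma_{e_re_0}\,n_t .$$
The last expression depends only on $t$ and $u$, and it defines an arrow for any two terms on $T$. This completes the induction. ∎

## 4. Symmetric monoidal categories

Now let $S$ be a set of letters. Following [CL23, §2.3], a *term* is a nonempty, fully bracketed word with no repeated letter. We write $ab$ for $a\otimes b$. Outer moves are the instances of $\beta^{\pm1}$ and $\tau$ at terms, where
$$\beta_{a,b,c}:(ab)c\to a(bc),\qquad \tau_{a,b}:ab\to ba.$$
Inner moves are $\varphi\otimes1$ and $1\otimes\varphi$, where $\varphi$ is any move. Relations are again imposed in every context.

**Mac Lane's presentation.** The groupoid $\mathcal F^{\mathrm{ML}}$ consists of paths of moves modulo the inverse laws (including $\tau_{b,a}\tau_{a,b}=1$), bifunctoriality, naturality of $\beta$ and $\tau$, the pentagon (A1), and the hexagon
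$$\beta_{b,c,a}\;\tau_{a,bc}\;\beta_{a,b,c}=(1\otimes\tau_{a,c})\;\beta_{b,a,c}\;(\tau_{a,b}\otimes1).\tag{H}$$

**Kapranov's presentation.** In the groupoid $\mathcal F^{\mathrm K}$, the move $\tau_{a,b}$ is allowed only when $a$ and $b$ are letters. The relations are the inverse laws, bifunctoriality, naturality of $\beta$, the pentagon and the dodecagon. The dodecagon says that, for distinct letters $a,b,c$, the following cycle of moves is the identity:
$$\begin{aligned}
(ab)c&\to a(bc)\to a(cb)\to(ac)b\to(ca)b\to c(ab)\to c(ba)\\
&\to(cb)a\to(bc)a\to b(ca)\to b(ac)\to(ba)c\to(ab)c.
\end{aligned}$$

**Theorem 2.** *Any two parallel arrows of $\mathcal F^{\mathrm{ML}}$ are equal. Consequently, parallel paths of moves have the same value in every symmetric monoidal category, under any assignment of objects to the letters.*

**Theorem 3.** *Any two parallel arrows of $\mathcal F^{\mathrm K}$ are equal.*

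### The common reduction

Moves preserve the set $N$ of letters of a term. In either groupoid, we prove by induction on $|N|$ that there is exactly one arrow between any two terms on $N$. The case $|N|=1$ is trivial, so let $|N|\ge2$.

The *cut* of $t't''$ is now the set of letters of $t'$. Thus the cuts are the nonempty proper subsets of $N$. Step 1 applies unchanged. It provides terms $x_A$, arrows $n_t$, and an assignment $\varphi\mapsto\overline\varphi$ that preserves composition and sends inner arrows to identities.

For cuts $A\subsetneq B$, consider the moves $\beta_{a,b,c}$ with $a,b,c$ terms on $A$, $B\setminus A$ and $N\setminus B$. By induction and naturality, as in Step 2, they all have the same image $\gamma_{A,B}:x_B\to x_A$. Put $\gamma_{A,A}=1$. Then
$$\gamma_{A,B}\,\gamma_{B,C}=\gamma_{A,C}\qquad\text{for all cuts }A\subseteq B\subseteq C.\tag{2}$$
For strict inclusions, this is the image of (A1) at terms on $A$, $B\setminus A$, $C\setminus B$ and $N\setminus C$. The other cases are trivial.

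Fix a letter $z\in N$. We shall choose an arrow $h_A:x_A\to x_{\{z\}}$ for each cut $A$. If $\varphi:t\to u$ goes from cut $A$ to cut $B$, define its *weight* to be
$$h_B\,\overline\varphi\,h_A^{-1}\in\operatorname{Aut}(x_{\{z\}}).$$
Weights multiply under composition, and inner moves have weight $1$.

*It suffices to choose the $h_A$ so that all outer moves have weight $1$.* Indeed, every arrow then has weight $1$, so $n_u^{-1}h_B^{-1}h_An_t$ is the unique arrow $t\to u$.

For $z\in A$, choose $h_A=\gamma_{\{z\},A}$. By (2),
$$\beta_{a,b,c}\text{ has weight }1\text{ whenever }z\text{ occurs in }a.\tag{3}$$
The remaining $h_A$ are chosen differently in the two presentations.

### Proof of Theorem 2

By induction and naturality, all outer moves $\tau$ starting at cut $A$ have the same image $\sigma_A:x_A\to x_{N\setminus A}$. For $z\notin A$, choose $h_A=h_{N\setminus A}\,\sigma_A$. Then $\tau_{a,b}$ has weight $1$ when $z$ occurs in $b$. Since $\tau_{b,a}=\tau_{a,b}^{-1}$, every outer move $\tau$ has weight $1$.

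Write $[a,b,c]$ for the weight of $\beta_{a,b,c}$. The hexagon (H) becomes
$$[b,c,a]\,[a,b,c]=[b,a,c].\tag{4}$$

If $z$ occurs in $b$, then (3) and (4) give $[a,b,c]=1$. So the weight is $1$ whenever $z$ occurs in the middle argument.

If $z$ occurs in $a$, we now know that $[a,b,c]=[b,a,c]=1$, and (4) gives $[b,c,a]=1$. So the weight is also $1$ whenever $z$ occurs in the last argument. All outer moves therefore have weight $1$. ∎

### Proof of Theorem 3

For $|N|=2$, there are two terms, joined by two mutually inverse moves. For $|N|=3$, the dodecagon contains all twelve terms and, up to inverses, all moves. After cancellation, any closed path goes around it a whole number of times, and so is the identity.

Let $|N|\ge4$. The only outer moves are now $\beta^{\pm1}$. We must arrange that
$$w(A,B):=h_A\,\gamma_{A,B}\,h_B^{-1}$$
equals $1$ for all cuts $A\subseteq B$. We have $w(A,B)w(B,C)=w(A,C)$ by (2), and $w(A,B)=1$ for $z\in A$ by (3).

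Put $Z=N\setminus\{z\}$. For a cut $A\subsetneq Z$, the set $A^+=A\cup\{z\}$ is also a cut; choose $h_A$ so that $w(A,A^+)=1$. Then fix $y\in Z$ and choose $h_Z$ so that $w(\{y\},Z)=1$. Let $A\subsetneq B$ be cuts with $z\notin A$. There are three cases.

1. If $z\in B$, then $w(A,B)=w(A,A^+)\,w(A^+,B)=1$.
2. If $B\subsetneq Z$, then $w(A,B)=w(A,B^+)\,w(B,B^+)^{-1}=1$ by case 1.
3. If $B=Z$, pick $y'\in A$. Since $|Z|\ge3$, we have $\{y,y'\}\subsetneq Z$. Case 2 then gives
$$w(A,Z)=w(\{y'\},Z)=w(\{y,y'\},Z)=w(\{y\},Z)=1.$$

All outer moves therefore have weight $1$. ∎
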